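\documentclass[11pt,a4paper]{article}
\usepackage[margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\MFS}{\mathcal{MF}^s}

\begin{document}

\noindent{\Large\scshape Simultaneous flips on surfaces by sorting words}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\emph{Abstract.}
We give a short, self-contained proof of a theorem of Disarlo and Parlier: up to homeomorphism, any two triangulations of a surface of genus $g$ with $n$ labelled marked points are $O(\log^2(g+n))$ simultaneous flips apart. We encode triangulations by words and sort the words, dealing with genus and punctures at the same time.

\section{Introduction}

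Flips turn the triangulations of a surface into the vertices of a graph, and a basic question about this graph is how far apart two vertices can be. For a polygon the answer is linear in the number of sides \cite{STT,Pournin}. For a surface of genus $g$ with $n$ labelled marked points, with triangulations taken up to homeomorphism, it has order $g\log g+n\log n$ \cite{DP19}.

Distances become much smaller when flips in non-overlapping quadrilaterals count as a single move, called a \emph{simultaneous flip}. Logarithmically many such moves suffice for polygons, by work of Galtier, Hurtado, Noy, P\'erennes and Urrutia \cite{Galtier}, and for plane triangulations, by work of Bose, Czyzowicz, Gao, Morin and Wood \cite{Bose}. Rafi and Tao \cite{RT} obtained a similar bound for trivalent graphs while studying the thick part of moduli space. Our goal is a simpler proof of the following result for surfaces, which is the main theorem of \cite{DP18}. Logarithms are in base $2$.

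\begin{theorem}[Disarlo--Parlier]\label{thm:main}
Up to homeomorphism, any triangulation of the closed orientable surface of genus $g$ with $n$ labelled marked points can be turned into any other by at most
\[
U\bigl(\log(g+n)\bigr)^2
\]
simultaneous flips, where $U$ is an absolute constant. One may take $U=450$.
\end{theorem}

The original proof, which gives $U=4500$, runs one induction for punctured disks and another for one-holed surfaces, and then combines them. It constructs separating arcs and brings them into the triangulation, and it quotes the polygon bound of \cite{Bose} and two topological lemmas of \cite{DP19}.

We instead lay the triangles in a row, each with its base at the top or at the bottom, and record in a word how the bases are glued. The key observation is that \emph{half of the topology can be sent from the top of the row to the bottom by one simultaneous flip}. The top and bottom letters can then be pulled apart by retriangulating a polygon. Repeating these two steps sorts the word. We construct no separating arcs or subsurfaces, and we include a short proof of the polygon bound, so the argument relies on nothing beyond Euler's formula.

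Several ingredients have earlier sources. The strategy of halving, the first half of the proof of Lemma~\ref{lem:start}, and the idea of carrying punctures across a polygon are in \cite{DP18}. Bose, Lubiw, Pathak and Verdonschot \cite{BLPV} imitate quicksort with simultaneous flips in edge-labelled polygons. Fan triangulations are encoded by chord diagrams in \cite{Bene}. As an operation on words, our pivot is the transposition of an interlaced pair \cite{Kotzig,ABS}. It is closely related to partial duality \cite{Chmutov} and to the handle step in the classification of surfaces \cite{Brahana}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and proves two facts about polygons. Section~\ref{sec:ladders} introduces words and three moves on them, and Section~\ref{sec:sort} uses these moves to prove the theorem. Section~\ref{sec:lower} compares the result with the known lower bound.

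\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\Sigma_{g,n}$ be a closed connected oriented surface of genus $g$ with marked points $v_1,\dots,v_n$, where $n\geq1$. We use $v_1$ as a base point and call $v_2,\dots,v_n$ the \emph{punctures}. A \emph{triangulation} is a maximal family of disjoint, pairwise non-isotopic essential arcs with endpoints at marked points. Loops and multiple arcs are allowed, and two sides of a triangle may be glued together. A sphere with $n\leq2$ has at most one triangulation, so we exclude it. Then $g+n\geq2$, and by Euler's formula every triangulation has $N-2$ triangles, where
\[
N=4g+2n-2\geq4 .
\]

Two distinct triangles adjacent along an arc form a quadrilateral, and to \emph{flip} the arc is to replace it by the other diagonal. A \emph{simultaneous flip} flips a set of arcs no two of which are sides of the same triangle. The graph $\MFS(\Sigma)$ has as vertices the triangulations, up to orientation-preserving homeomorphisms that fix each $v_i$, and as edges the simultaneous flips. We write $d$ for its distance.

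We begin with the polygon bound of \cite{Galtier,Bose}. The use of many vertices of low degree comes from \cite[Section~4]{Bose}. The \emph{fan} at a vertex $p$ of a polygon is the triangulation whose diagonals all end at $p$.

\begin{theorem}\label{thm:polygon}
Any two triangulations of an $m$-gon are at most $24\lceil\log m\rceil$ simultaneous flips apart.
\end{theorem}

\begin{proof}
Fix a vertex $p$, and let $f(k)$ be the largest number of simultaneous flips needed to reach the fan at $p$ from a triangulation with $k=m-3$ diagonals. We show that
\[
f(k)\leq f(\lfloor 5k/6\rfloor)+3\qquad\text{for }k\geq1 .
\]
As $f(0)=0$ and $(5/6)^4<1/2$, this gives $f(k)\leq12\lceil\log m\rceil$, and the theorem follows.

The dual graph of the triangulation is a tree, so we can colour the vertices with three colours in such a way that every triangle sees all three. Some colour class $C$ has at least $m/3$ vertices, and each of the $m-2$ triangles has exactly one vertex in $C$. If $c$ vertices of $C$ lie in at most four triangles, then
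\[
m-2\geq c+5(|C|-c)\geq 5m/3-4c ,
\]
so $c\geq k/6+1$. Choose $\lceil k/6\rceil$ of these vertices, all different from $p$.

A chosen vertex meets at most three diagonals. Flip the first and the third, and then the second, whenever they exist. No triangle has two chosen vertices, so two simultaneous flips do this at all of them. Each chosen vertex now lies in a single triangle, an \emph{ear}. Removing these ears leaves a polygon with $\lfloor5k/6\rfloor$ diagonals, which we flip to its fan at $p$. Each triangle of that fan has only one side missing $p$. Hence the diagonals that cut off our ears and miss $p$ can be flipped simultaneously, and this produces the fan of the whole polygon.
\end{proof}

From now on we put
\[
\Delta=24\lceil\log N\rceil .
\]
Gluing the triangles of a triangulation of $\Sigma$ along a spanning tree of the dual graph produces a triangulated $N$-gon, from which $\Sigma$ is recovered by gluing sides in pairs. By Theorem~\ref{thm:polygon}, we can retriangulate such a polygon as we like with at most $\Delta$ simultaneous flips.

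\begin{lemma}\label{lem:start}
Every triangulation of $\Sigma$ is within distance $2\Delta+1$ of the fan, at a copy of $v_1$, of an $N$-gon in which each puncture appears as a single vertex.
\end{lemma}

\begin{proof}
Assemble the triangles into any $N$-gon and move to the fan at a copy of $v_1$. Every triangle now has a corner at $v_1$, so it has at most one side with no endpoint at $v_1$. The arcs with no endpoint at $v_1$ can therefore be flipped simultaneously, and each becomes a loop at $v_1$.

After this, no triangle has two corners at punctures. So the triangles around the punctures form disjoint cycles in the dual graph. Delete one edge from each cycle and extend the remaining paths to a spanning tree. In the $N$-gon given by this tree, all the corners at a puncture merge into one vertex. Move to the fan of this polygon at a copy of $v_1$.
\end{proof}

\section{Ladders}\label{sec:ladders}

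We use $2g$ \emph{handle letters}, whose names do not matter, and the $n-1$ \emph{puncture letters} $2,\dots,n$. A \emph{word} is a sequence of length $N$ in which every letter occurs twice, the two occurrences of each puncture letter being adjacent. In addition, each letter is declared to be either \emph{upper} or \emph{lower}. Deleting the lower letters gives the \emph{upper subword}, and deleting the upper letters gives the \emph{lower subword}.

The \emph{ladder} of a word $w$ is a row of $N$ triangles, one for each position in $w$ (Figure~\ref{fig:ladder}). Each triangle has a left side and a right side, called \emph{rungs}, and the right rung of a triangle is the left rung of the next. The third side is the \emph{base}. It carries the corresponding letter, and lies on the top of the row for an upper letter and on the bottom for a lower one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
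\foreach \s in {0,6.2}{
 \begin{scope}[xshift=\s cm]
  \draw[thick] (0,1.4)--(4.8,1.4) (0,0)--(4.8,0);
  \draw[dashed] (0,0)--(0,1.4) (4.8,0)--(4.8,1.4);
  \node[above] at (0.6,1.4) {$x\strut$};
  \node[above] at (1.8,1.4) {$y\strut$};
  \node[above] at (3.0,1.4) {$x\strut$};
  \node[above] at (4.2,1.4) {$y\strut$};
  \node[below] at (1.2,0) {$2$};
  \node[below] at (3.6,0) {$2$};
  \fill (2.4,0) circle (2pt);
  \node[below] at (2.4,-0.05) {$v_2$};
 \end{scope}}
\draw (1.2,1.4)--(0,0)--(2.4,1.4)--(4.8,0)--(3.6,1.4) (2.4,1.4)--(2.4,0);
\begin{scope}[xshift=6.2cm]
 \draw (1.2,1.4)--(0,0)--(2.4,1.4) (3.6,1.4)--(0,0)--(4.8,1.4)--(2.4,0);
\end{scope}
\end{tikzpicture}
\caption{The ladders of $xy22xy$ and $xyxy22$, with $x,y$ upper and $2$ lower. The outer rungs are dashed.}
\label{fig:ladder}
\end{figure}

Shrink each of the two outer rungs to a point. The first and last triangles become bigons, which we flatten to arcs, and the ladder becomes a triangulated $N$-gon whose sides are the bases. Now glue bases with the same letter, matching the left end of each to the right end of the other. This gives a closed oriented surface. The vertex between the two bases with puncture letter $i$ is glued to no other vertex, and we name it $v_i$. We call $w$ \emph{admissible} if all the remaining vertices are glued to a single point, which we name $v_1$. In that case the surface has Euler characteristic $n-N/2+1=2-2g$, so we obtain a vertex $T(w)$ of $\MFS(\Sigma)$.

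The fan in Lemma~\ref{lem:start} is of this form. Indeed, the two sides at each puncture are glued to each other. Reading the sides clockwise from the centre of the fan thus gives an admissible word with all letters upper, and its ladder is the fan.

We use three moves on words.
\begin{itemize}
\item A \emph{switch} changes a puncture letter from upper to lower, or back.
\item A \emph{pivot} applies to two handle letters $x,y$ that alternate in the word and are both upper or both lower. It makes the replacement
\[
A\,x\,B\,y\,C\,x\,D\,y\,E\ \longmapsto\ A\,x\,D\,y\,C\,x\,B\,y\,E ,
\]
where $A,\dots,E$ are possibly empty strings, and it changes $x$ and $y$ from upper to lower, or back.
\item A \emph{shuffle} replaces a word by any word with the same upper subword and the same lower subword.
\end{itemize}

\begin{lemma}\label{lem:moves}
The three moves preserve admissibility. Moreover, if $w$ is admissible, then
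\begin{enumerate}
\item[\rm(a)] $T(w')=T(w)$ when $w'$ is obtained from $w$ by switches;
\item[\rm(b)] $d(T(w),T(w'))\leq1$ when $w'$ is obtained from $w$ by any number of pivots;
\item[\rm(c)] $d(T(w),T(w'))\leq\Delta$ when $w'$ is obtained from $w$ by a shuffle.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we draw the ladder of $w'$ on the surface of $w$, with the same marked points, which also shows that $w'$ is admissible. For (a) and (b) we glue the bases first and shrink the outer rungs afterwards.

(a) The two triangles of a puncture letter $i$ glue to a bigon bounded by two rungs, with $v_i$ inside and joined to both corners. This picture is the same whether $i$ is upper or lower.

(b) Say $x$ and $y$ are upper. Let the two triangles of $x$ have left and right rungs $(a,b)$ and $(a',b')$. Glued along their bases, they form the quadrilateral of Figure~\ref{fig:flip}. The other diagonal joins the bottom ends of the rungs. It cuts the quadrilateral into two triangles with base at the bottom, whose left and right rungs are $(a,b')$ and $(a',b)$. So once $x$ is flipped, a walk from left to right across the rungs that enters at one occurrence of $x$ leaves from the other.

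Flip both $x$ and $y$. The walk from the left outer rung now reads $AxDyCxByE$, and it visits every triangle. This is the ladder of the pivoted word, and it has the same rungs as before.

Consequently, after any number of pivots, $T(w)$ and $T(w')$ still share all their rungs. The rungs cut the surface into one quadrilateral for each letter, except that a quadrilateral along an outer rung becomes a triangle or disappears when we shrink. The two triangulations differ only in the diagonals of the remaining quadrilaterals, hence by at most one simultaneous flip.

(c) The $N$-gon and its gluing depend only on the upper and lower subwords. So $T(w)$ and $T(w')$ are triangulations of the same polygon, and Theorem~\ref{thm:polygon} applies.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,5}{
 \begin{scope}[xshift=\s cm]
  \draw (-1.2,0)--(0,-1)--(1.2,0)--(0,1)--cycle;
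  \fill (-1.2,0) circle (2pt) (1.2,0) circle (2pt);
  \node at (-0.85,-0.7) {$a$};
  \node at (0.85,-0.7) {$b$};
  \node at (0.85,0.75) {$a'$};
  \node at (-0.85,0.75) {$b'$};
 \end{scope}}
\draw[thick] (-1.2,0)--(1.2,0);
\node[above] at (0,0) {$x$};
\draw[->] (2,0)--(3,0);
\draw[thick] (5,-1)--(5,1);
\node[right] at (5,0) {$x$};
\end{tikzpicture}
\caption{Flipping an upper base. The dots are the top ends of the rungs.}
\label{fig:flip}
\end{figure}

It remains to see that pivots are always available. Call a string of consecutive positions in a word \emph{closed} if it contains both occurrences of each of its letters.

\begin{lemma}\label{lem:alternate}
If a closed string in an admissible word contains an upper handle letter, then it contains two upper handle letters that alternate. The same holds for lower letters.
\end{lemma}

\begin{proof}
Among the upper handle letters of the string, let $x$ be one whose occurrences are closest together. Suppose that no upper handle letter occurs between them. Then the top vertices lying between the two bases labelled $x$ are glued only among themselves. They include the right end of the first base, which is not a puncture, and they include no end of an outer rung. This contradicts admissibility. So some upper handle letter $y$ occurs between the two occurrences of $x$. By the choice of $x$ it occurs there only once, and thus $x$ and $y$ alternate.
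\end{proof}

\section{Sorting handles and punctures}\label{sec:sort}

We now prove Theorem~\ref{thm:main} in the following more precise form.

\begin{theorem}\label{thm:precise}
Let $\ell=\lceil\log(g+n)\rceil$. Then
\[
\diam\bigl(\MFS(\Sigma_{g,n})\bigr)\leq 50(\ell+2)^2\leq450\bigl(\log(g+n)\bigr)^2 .
\]
\end{theorem}

\begin{proof}
We move an arbitrary triangulation to $T(w_0)$, where
\[
w_0=(x_1y_1x_1y_1)\cdots(x_gy_gx_gy_g)\,(22)\,(33)\cdots(nn)
\]
has all its letters upper. Call the $g+n-1$ bracketed strings \emph{atoms}. By Lemma~\ref{lem:start}, we reach $T(w)$ in at most $2\Delta+1$ simultaneous flips, for some admissible word $w$ with all letters upper.

A \emph{block} is a closed string whose handle letters are all upper or all lower. It \emph{matches} a run of consecutive atoms if the two have the same number of handle letters and the same puncture letters. We proceed in rounds. At every stage $w_0$ is divided into runs, and the current word is divided into blocks that match these runs in order. At the start there is one run and one block.

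In a round, we treat every block $u$ whose run $R$ has at least two atoms. Split $R$ into two runs $R'R''$ whose numbers of atoms differ by at most one, and let $2h$ be the number of handle letters in $R''$. Assume that the handle letters of $u$, if any, are upper; otherwise exchange ``upper'' and ``lower'' in what follows.
\begin{enumerate}
\item Perform $h$ successive pivots on upper letters of $u$, so that exactly $2h$ of its handle letters become lower. These pivots exist by Lemma~\ref{lem:alternate}, since a pivot in $u$ keeps $u$ closed and changes nothing outside it.
\item Use switches to make the puncture letters of $R'$ upper and those of $R''$ lower.
\item Replace $u$ by $u'u''$, where $u'$ is its upper subword and $u''$ its lower subword.
\end{enumerate}
Then $u'$ and $u''$ are blocks matching $R'$ and $R''$. We carry out each step in all the blocks before passing to the next step. Step~3 is then a single shuffle of the whole word, so by Lemma~\ref{lem:moves} the round costs at most $1+0+\Delta$ simultaneous flips.

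After $\ell$ rounds every run is a single atom. Every block is then of the form $ii$ or, by Lemma~\ref{lem:alternate}, of the form $xyxy$. Switches, and a pivot in each lower block $xyxy$, turn the word into $w_0$ at the cost of at most one more simultaneous flip. In total we have used at most
\[
(2\Delta+1)+\ell(\Delta+1)+1=(\ell+2)(\Delta+1)
\]
simultaneous flips, and the diameter is at most twice this number. Since $N\leq4(g+n)$, we have $\Delta+1\leq25(\ell+2)$. Finally, $\ell+2\leq3\log(g+n)$ whenever $g+n\geq2$.
\end{proof}

\begin{remark}
If the marked points are unlabelled, the puncture letters need not be sorted. One round separates them from the handle letters, and only the block of handle letters is split further. The diameter is then $O(\log(g+2)\log(g+n))$. For fixed genus this is the bound $O(\log n)$ of \cite{DP18}.
\end{remark}

\section{Lower bounds and remaining questions}\label{sec:lower}

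For ordinary flips the diameter has order $N\log N$ \cite{DP19}. A simultaneous flip consists of fewer than $N$ flips, so the diameter of $\MFS(\Sigma_{g,n})$ has order at least $\log(g+n)$, as observed in \cite{DP18}. Our proof does not narrow the gap between this bound and Theorem~\ref{thm:main}. To our knowledge the gap is still open; the same two bounds are recorded in \cite{Abadie}.

The proof does show where each logarithm comes from. In Theorem~\ref{thm:polygon} we spend at most four flips on each vertex that we remove, so a round consists of $O(N)$ flips. The whole path therefore has $O(N\log N)$ flips, which is optimal in the worst case, and no method with rounds of this size can use fewer than order $\log N$ rounds. The second logarithm is due entirely to the shuffles, since the pivots of a round cost only one move. Can the shuffles of successive rounds be overlapped, so that together they take $O(\log N)$ simultaneous flips?

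\begin{thebibliography}{99}

\bibitem{Abadie}
M.~Abadie, \emph{Hexagon decompositions and the Weil--Petersson metric}, preprint (2026), arXiv:2609.31278.

\bibitem{ABS}
R.~Arratia, B.~Bollob\'as and G.~B.~Sorkin, \emph{The interlace polynomial of a graph}, J. Combin. Theory Ser. B \textbf{92} (2004), 199--233.

\bibitem{Bene}
A.~J.~Bene, \emph{A polygonal perspective of Nielsen reduction and the chord slide groupoid}, preprint (2010), arXiv:1010.5275.

\bibitem{Bose}
P.~Bose, J.~Czyzowicz, Z.~Gao, P.~Morin and D.~R.~Wood, \emph{Simultaneous diagonal flips in plane triangulations}, J. Graph Theory \textbf{54} (2007), 307--330.

\bibitem{BLPV}
P.~Bose, A.~Lubiw, V.~Pathak and S.~Verdonschot, \emph{Flipping edge-labelled triangulations}, Comput. Geom. \textbf{68} (2018), 309--326.

\bibitem{Brahana}
H.~R.~Brahana, \emph{Systems of circuits on two-dimensional manifolds}, Ann. of Math. (2) \textbf{23} (1921), 144--168.

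\bibitem{Chmutov}
S.~Chmutov, \emph{Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial}, J. Combin. Theory Ser. B \textbf{99} (2009), 617--638.

\bibitem{DP18}
V.~Disarlo and H.~Parlier, \emph{Simultaneous flips on triangulated surfaces}, Michigan Math. J. \textbf{67} (2018), 451--464; arXiv:1509.04029.

\bibitem{DP19}
V.~Disarlo and H.~Parlier, \emph{The geometry of flip graphs and mapping class groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3809--3844.

\bibitem{Galtier}
J.~Galtier, F.~Hurtado, M.~Noy, S.~P\'erennes and J.~Urrutia, \emph{Simultaneous edge flipping in triangulations}, Internat. J. Comput. Geom. Appl. \textbf{13} (2003), 113--133.

\bibitem{Kotzig}
A.~Kotzig, \emph{Eulerian lines in finite 4-valent graphs and their transformations}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 219--230.

\bibitem{Pournin}
L.~Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259} (2014), 13--42.

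\bibitem{RT}
K.~Rafi and J.~Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. \textbf{162} (2013), 1833--1876.

\bibitem{STT}
D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. \textbf{1} (1988), 647--681.

\end{thebibliography}

\end{document}
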